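\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fpb}{\overline{\mathbf{F}}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
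\newtheorem{corr}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\title[Quadratic twists without a rational $p$-isogeny]{On the Tate--Shafarevich groups of quadratic twists of certain abelian varieties without a rational $p$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be $3$ or $5$ and let $E_0$ be an elliptic curve over $\Q$. We prove that for $100\%$ of the curves in the Rubin--Silverberg family of curves congruent to $E_0$ modulo $p$, a set of quadratic twists of positive upper density has rank zero and an element of order $p$ in its Tate--Shafarevich group. Earlier results of this kind for odd $p$ required a rational isogeny, whereas here the mod $p$ representation may be surjective. Over suitable totally real fields we obtain elements of any given odd order, with positive lower density. For every large $p$ we also find modular abelian varieties over $\Q$, with irreducible residual representation, whose twists have Selmer rank at least any given bound with positive upper density.
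\end{abstract}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and let $A$ be an abelian variety over a number field. This paper is about how often the quadratic twists of $A$ have a non-trivial $p$-Selmer group when the sign of the functional equation does not force it.

Suppose first that $A$ is the $p$-Eisenstein quotient $\tilde J^{(p)}$ of $J_0(N)$ \cite{Mazur77}, with $N$ prime, $p\geq 5$ and $p\,\|\,N-1$, and let $\mathfrak P$ be the Eisenstein prime. Mazur \cite{Mazur79} gave a criterion for the odd twists in terms of class numbers. Lecouturier and Wang found its counterpart for the even twists.

\begin{thm}[{\cite[Theorem 1.7]{LW}}]\label{thm_LW}
Let $K$ be a real quadratic field of discriminant $D$ prime to $p$ in which $N$ splits, with class number $h$ and fundamental unit $u$. The $\mathfrak P$-part of the $p$-Selmer group of the twist $\tilde J^{(p)}_D$ is non-zero exactly when $u^h$ is a $p$th power modulo the primes above $N$.
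\end{thm}

They expect this to happen for a positive proportion of the $D$, though not for almost all of them. Lecouturier and Maire \cite{LM} have since proved a lower bound of order $\sqrt X/\log X$ for the number of $D<X$ for which it does not happen, provided there is one. The first half of the expectation belongs to a general prediction, which comes from the heuristics of Delaunay \cite{Delaunay} and was formulated by Bhargava, Klagsbrun, Lemke Oliver and Shnidman.

\begin{conj}[\cite{BKLS}]\label{conj}
A positive proportion of the quadratic twists of $A$ have an element of order $p$ in their Tate--Shafarevich group.
\end{conj}

For odd $p$, the cases proved in \cite{BKLS} and by Shnidman and Weiss \cite{SW} use a rational $p$-isogeny, whose local Selmer conditions are made unbalanced by twisting. Without an isogeny, visibility gives examples with infinitely many such twists (see Shiga \cite{Shiga} for $p=3$). To our knowledge, no elliptic curve $E$ with $E[p]$ irreducible was known for which these twists form a set of positive upper density.

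For an elliptic curve $E$ over a number field $F$ and an odd integer $m\geq 3$, let $\cT_m(E)$ be the set of quadratic characters $\chi$ of $F$ such that
$$\Sel_{2^\infty}(E^\chi/F)\text{ is finite}\qquad\text{and}\qquad \Sh(E^\chi/F)\supset(\Z/m\Z)^2 .$$
These twists have Mordell--Weil rank zero.

Let $p\in\{3,5\}$ and let $E_0$ be an elliptic curve over $\Q$. The pairs $(E,\iota)$, where $E$ is an elliptic curve over $\Q$ and $\iota:E_0[p]\to E[p]$ is a Galois equivariant symplectic isomorphism, form a family $(E_t,\iota_t)$ indexed by all but finitely many $t\in\PP^1(\Q)$ \cite{RS}. The number of $t$ of height at most $H$ is of order $H^2$. Our main result is the following.

\begin{thm}\label{main_thm}
Let $p\in\{3,5\}$, let $E_0$ be any elliptic curve over $\Q$ and put $\delta=1/[\Q(E_0[p]):\Q]$. The set $\cT_p(E_t)$ has positive upper density for all $t$ of height at most $H$, with $O(H^2/(\log H)^{\delta})$ exceptions.
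\end{thm}

Choosing $E_0$ with surjective mod $p$ representation, we get:

\begin{corr}\label{main_cor}
For $p=3$ and $p=5$, there are infinitely many $j$-invariants of elliptic curves $E$ over $\Q$ such that $\Gal(\Q(E[p])/\Q)\simeq\GL_2(\F_p)$ and a set of quadratic twists of $E$ of positive upper density has rank zero and $\Sh[p]\neq0$.
\end{corr}

If the base field is allowed to grow, we can treat every odd integer, and upper density becomes lower density.

\begin{thm}\label{thm_totally_real}
Let $m\geq3$ be odd. There are a totally real field $F$ and an elliptic curve $E$ over $F$ such that $G_F\to\Aut(E[p])$ is surjective for every prime $p\mid m$, and $\cT_m(E)$ has positive lower density.
\end{thm}

Over $\Q$, large primes can be reached by passing to modular abelian varieties. As in Theorem \ref{thm_LW}, the result concerns Selmer groups of even twists.

\begin{thm}\label{thm_modular}
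There is an absolute constant $p_0$ with the following property. Let $p\geq p_0$ be a prime, let $r\geq1$, and let $E_0$ be an elliptic curve over $\Q$ with good reduction at $p$ and surjective mod $p$ representation. Then there are an abelian variety $A$ over $\Q$ attached to a newform in some $S_2(\Gamma_0(M))$, with an action of the ring of integers $\mathcal O$ of its Hecke field, and a prime $\fp\mid p$ of $\mathcal O$ with residue field $k$, such that $A[\fp]\simeq E_0[p]\otimes k$ and
$$\dim_k\Sel_{\fp}(A^\chi/\Q)\geq r$$
for a set of even quadratic characters $\chi$ of positive upper density.
\end{thm}

\begin{rems}
\begin{enumerate}
\item Theorem \ref{main_thm} gives Conjecture \ref{conj} only in the sense of upper density, and it does not name a single curve. Its proof produces lists of $p+1$ curves, at least one of which has the required property.
\item In the set of twists that we use, the proportion obtained is at least $1/(p+1)$ (Proposition \ref{prop_pigeonhole}). Delaunay's prediction for twists of rank zero is $1/p+O(1/p^3)$.
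\item The Birch and Swinnerton-Dyer formula in Selmer corank at most one has been announced in \cite{OpenAI}. It implies that for all but finitely many $\chi\in\cT_p(E_t)$, the algebraic part of $L(E_t^\chi,1)$ is non-zero and divisible by $p^2$. We make no use of this.
\end{enumerate}
\end{rems}

We now describe the method. It starts from the local situation of Theorem \ref{thm_LW}: a prime $\ell$ of split multiplicative reduction (there, $\ell=N$) at which the two-dimensional Galois module $V$ is trivial. The Selmer condition at $\ell$ then depends only on the line $\lambda\subset V$ given by the $p$th roots of unity in Tate's uniformization. We call $\lambda$ the \emph{Tate line}. There are three steps.

\begin{itemize}
\item Step 1: isolating one prime. Take $p+1$ elliptic curves with $p$-torsion $V$, one for each Tate line at $\ell$. Finitely many local conditions on $\chi$ make the local cohomology of $V\otimes\chi$ vanish at the other bad primes. If the curves have the same Selmer condition at $p$, their twists by $\chi$ then differ only at $\ell$.
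\item Step 2: the pigeonhole principle. For the right sign of $\chi$, the Selmer group defined by the unramified condition at $\ell$ has odd dimension, and so contains a class $x\neq0$. We have no control over the value of $x$ at the Frobenius at $\ell$, but it lies in \emph{some} line. Hence for \emph{every} such $\chi$, one of the $p+1$ twists has a non-zero Selmer group. By Smith's theorem its rank is almost always zero.
\item Step 3: selecting the curve. For Theorem \ref{main_thm}, Step 2 shows that the exceptional $t$ miss a residue class modulo $\ell$ for many $\ell$, and we apply the large sieve. For Theorem \ref{thm_totally_real}, we arrange for all the curves to be Galois conjugate. For Theorem \ref{thm_modular}, we use $r^2$ primes at once, and replace the pigeonhole principle by the non-vanishing of a Chern class.
\end{itemize}

Several ingredients come from earlier work. Producing elements of $\Sh$ from a congruent curve is Mazur's idea of visibility \cite{CM}. Comparing Selmer groups through maximal isotropic subspaces of local cohomology is the technique of \cite{PR}, \cite{KMR} and \cite{MR}, and of the level raising arguments in \cite{Zhang}. Primes at which $V$ is trivial are the trivial primes of Hamblen and Ramakrishna \cite{HR}, and the use of Moret-Bailly's theorem on twisted modular curves goes back to potential modularity. What seems to be new is the pigeonhole argument over the Tate lines, which yields a positive proportion of twists without counting Selmer elements.

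We do not prove the expectation of Lecouturier and Wang for $\tilde J^{(p)}$ itself. There $V=\mu_p\oplus\Z/p\Z$ is split, and the Kummer class of $u$ takes its values in the Shimura subgroup for every $D$. The pigeonhole principle can therefore always be satisfied by that line, which is not the Tate line of $\tilde J^{(p)}$.

The paper is organized as follows. Section \ref{sec_local} describes the local Selmer conditions, and section \ref{sec_selmer} shows how Selmer groups vary with the Tate lines. Section \ref{sec_ranks} recalls the results we need on parity and ranks. Theorems \ref{main_thm}, \ref{thm_totally_real} and \ref{thm_modular} are proved in sections \ref{sec_Q}, \ref{sec_F} and \ref{sec_modular} respectively.

\section{Notation}

Throughout, $F$ is a totally real field (possibly $\Q$), $m\geq3$ is odd and $p$ is an odd prime. For each place $w$ of $F$ we fix an embedding $\overline F\hookrightarrow\overline F_w$, and hence a decomposition group $G_w\subset G_F$. The restriction of a character $\chi$ to $G_w$ is written $\chi_w$, and is also viewed as a character of $F_w^\times$.

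A quadratic character is a continuous homomorphism to $\{\pm1\}$, possibly trivial. We order those of $G_F$ by the norm of their conductor. A \emph{local family} is the set of quadratic characters with prescribed restrictions at finitely many places. The number of its members of conductor of norm at most $X$ is asymptotic to $cX$ for some $c>0$ \cite{DW}. In particular, having density zero, positive upper density or positive lower density is unaffected if the ordering function is changed by a bounded factor.

If $M$ is the kernel of an isogeny from an abelian variety $A$, its \emph{Kummer image} at $w$ is the kernel of $H^1(F_w,M)\to H^1(F_w,A)$. The Selmer group consists of the classes of $H^1(F,M)$ that lie in the Kummer image at every place. All our modules have odd order, so there is no condition at the infinite places. We identify $A^\chi[m]$ with $A[m]\otimes\chi$, and with $A[m]$ locally at $w$ whenever $\chi_w=1$.

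If $V\simeq(\Z/m\Z)^2$, we write $\PP(V)$ for the set of its cyclic subgroups of order $m$, which we call \emph{lines}. Every element of $V$ lies in a line. If $V=E_0[m]$ for an elliptic curve $E_0$ over $\Q$, we write $Y_V$ for the fine moduli space of pairs $(E,\iota)$ with $\iota:V\to E[m]$ a symplectic isomorphism. It is a smooth geometrically connected curve over $\Q$, and becomes isomorphic to $Y(m)$ over $\Q(V)$. We use $\iota$ to identify $E[m]$ with $V$.

\section{Local conditions}\label{sec_local}

\begin{lem}\label{lem_kill}
Let $w\nmid m$ be a finite place, let $E$ be an elliptic curve over $F_w$ and put $V=E[m]$. We have $H^0(F_w,V\otimes\chi_w)=H^1(F_w,V\otimes\chi_w)=0$ in the following cases:
\begin{enumerate}
\item for every ramified quadratic $\chi_w$, if $E$ is semistable;
\item for at least one quadratic $\chi_w$, if $m$ is prime.
\end{enumerate}
\end{lem}
\begin{proof}
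The module $V\otimes\chi_w$ is its own Cartier dual. Local duality and the Euler characteristic formula give $\#H^1=(\#H^0)^2$, so it suffices to consider $H^0$.

In case (1), inertia acts unipotently on $V$. An element of inertia on which $\chi_w$ is $-1$ acts on $V\otimes\chi_w$ as minus a unipotent map, and has no non-zero fixed vector because $m$ is odd. In case (2), $H^0\neq0$ means that $\chi_w$ is a subrepresentation of $V$. This holds for at most two characters, while $F_w^\times$ has at least four quadratic characters.
\end{proof}

\begin{lem}\label{lem_good}
Let $A$ be an abelian variety over $F_w$ with good reduction, and let $M$ be the kernel of an isogeny of odd degree from $A$. If $w\nmid\#M$, the Kummer image is the unramified subgroup. If $F_w=\Q_p$, the Kummer image depends only on the Galois module $M$, compatibly with isomorphisms and direct sums.
\end{lem}
\begin{proof}
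The Kummer image is $H^1_{\mathrm{fppf}}(\mathcal O_w,\mathcal M)$, where $\mathcal M$ is the kernel of the isogeny on N\'eron models \cite[Proposition 2.5]{Ces}. The prime-to-$w$ part of $\mathcal M$ is \'etale. Over $\Z_p$ with $p$ odd, the generic fibre functor on commutative finite flat group schemes is fully faithful, by Raynaud \cite{Raynaud}.
\end{proof}

\begin{lem}\label{lem_tate}
Let $v\nmid m$ be a finite place and let $E$ be an elliptic curve over $F_v$ with $v(j(E))<0$. Assume that $G_v$ acts trivially on $E[m]$. Then $E$ is a Tate curve $\mathbf G_m/q^{\Z}$. Call $\lambda=\mu_m\subset E[m]$ its Tate line.
\begin{enumerate}
\item The Kummer image in $H^1(F_v,E[m])=\Hom(G_v,E[m])$ is $\Hom(G_v,\lambda)$.
\item A line $C\subset E[m]$ equals $\lambda$ if and only if $v(j(E/C))=m\,v(j(E))$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $E$ is the twist of a Tate curve by a quadratic character $\psi$, and $\Z/m\Z\otimes\psi$ is a quotient of $E[m]$. Hence $\psi=1$.

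The map $H^1(F_v,\lambda)\to H^1(F_v,E)$ factors through $H^1(F_v,\mathbf G_m)=0$, so the Kummer image contains $\Hom(G_v,\lambda)$. Both groups have order $m^2$, since $\#(E(F_v)/m)=\#E(F_v)[m]$ and $\mu_m\subset F_v$. This proves (1).

If $a=\#(C\cap\mu_m)$, then $E/C$ is a Tate curve whose parameter has valuation $a^2v(q)/m$. This proves (2).
\end{proof}

\section{Selmer groups and Tate lines}\label{sec_selmer}

Let $E$ be an elliptic curve over $F$ and put $V=E[p]$. Let $T$ be a finite set of finite places $v\nmid p$ at which $G_v$ acts trivially on $V$. For $v\in T$ we have $\mu_p\subset F_v$. The space $H_v=\Hom(G_v,\F_p)$ therefore has dimension $2$, and the cup product is a non-degenerate alternating form on it. We have
$$H^1(F_v,V)=V\otimes H_v .$$
Up to sign, the Tate pairing on this space is the tensor product of the Weil pairing and the cup product. It is thus symmetric, and its quadratic form is a non-zero multiple of the determinant on $2\times2$ matrices. So its isotropic planes are exactly the following, which are the two rulings of a quadric surface:
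\begin{equation}\label{eq_rulings}
\lambda\otimes H_v\quad(\lambda\in\PP(V)),\qquad\qquad V\otimes h\quad(h\in\PP(H_v)).
\end{equation}
Two planes of the same kind are equal or meet in $0$. Two planes of different kinds meet in a line. The unramified subgroup is of the second kind, and the Kummer image in Lemma \ref{lem_tate} is of the first kind.

Let $\chi$ be a quadratic character with $\chi_v=1$ for all $v\in T$. Let $R(\chi)\subset H^1(F,V\otimes\chi)$ be the group of classes lying in the Kummer image of $E^\chi$ at every place outside $T$, and let
$$\Lambda(\chi)\subset\bigoplus_{v\in T}V\otimes H_v$$
be its image. Each Kummer image is its own orthogonal complement. By Poitou--Tate duality \cite[Theorem 1.7.3]{Rubin}, so is $\Lambda(\chi)$. In particular
\begin{equation}\label{eq_dim}
\dim\Lambda(\chi)=2\,\#T .
\end{equation}

\subsection{One place}
Suppose that $T=\{v\}$. Let $\Sel(\chi,\lambda)$ be the subgroup of $R(\chi)$ whose restriction at $v$ lies in $\lambda\otimes H_v$. Let $\Sel(\chi,\mathrm{ur})$ be the subgroup of classes unramified at $v$.

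\begin{prop}\label{prop_one_place}
The dimensions of the $p+1$ groups $\Sel(\chi,\lambda)$ have the same parity, which is opposite to that of $\dim\Sel(\chi,\mathrm{ur})$. If they are even, at least one of these groups is non-zero.
\end{prop}
\begin{proof}
Let $s$ be the dimension of the kernel of $R(\chi)\to\Lambda(\chi)$. The subgroup of $R(\chi)$ cut out by a plane $W$ has dimension $s+\dim(\Lambda(\chi)\cap W)$. The plane $\Lambda(\chi)$ is one of those in \eqref{eq_rulings}.

If $\Lambda(\chi)=\lambda_1\otimes H_v$, then $\Sel(\chi,\lambda)$ has dimension $s+2$ for $\lambda=\lambda_1$ and $s$ otherwise, while $\Sel(\chi,\mathrm{ur})$ has dimension $s+1$. If $\Lambda(\chi)=V\otimes h$, then every $\Sel(\chi,\lambda)$ has dimension $s+1$, while $\Sel(\chi,\mathrm{ur})$ has dimension $s$ or $s+2$. Both assertions hold in each case.
\end{proof}

\subsection{Several places}
The next result is used only for Theorem \ref{thm_modular}.

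\begin{prop}\label{prop_chern}
Let $r\geq1$ and $n=r^2$. Let $V,H_1,\dots,H_n$ be two-dimensional vector spaces over an algebraically closed field, and let $\Lambda\subset\bigoplus_iV\otimes H_i$ be a subspace of dimension $2n$. There are lines $\lambda_1,\dots,\lambda_n$ in $V$ such that
$$\dim\Bigl(\Lambda\cap\bigoplus_i\lambda_i\otimes H_i\Bigr)\geq r .$$
\end{prop}
\begin{proof}
Let $Z=\Gr(r,\Lambda)\times(\PP^1)^n$ be the variety of tuples $(\Pi,\lambda_1,\dots,\lambda_n)$, where $\Pi\subset\Lambda$ has dimension $r$. Its dimension is $r(2n-r)+n=2nr$. The maps $\Pi\to(V/\lambda_i)\otimes H_i$ define a section of the vector bundle
$$\mathcal E=\bigoplus_{i=1}^n\Pi^\vee\otimes(V/\lambda_i)\otimes H_i ,$$
which has rank $2nr$. We need this section to have a zero, so it suffices to show that $c_{2nr}(\mathcal E)$ has non-zero degree.

Put $c_j=c_j(\Pi^\vee)$ and $h_i=c_1(V/\lambda_i)$. Since $h_i^2=0$, we have
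$$c_{2nr}(\mathcal E)=\prod_{i=1}^n(c_r+h_ic_{r-1})^2=\prod_{i=1}^n(c_r^2+2h_ic_rc_{r-1}).$$
Its degree is $2^n$ times the degree of $c_r^nc_{r-1}^n$ on $\Gr(r,\Lambda)$.

By Pieri's formula \cite[\S14.7]{Fulton}, $c_{r-1}^r$ is the sum of $c_r^{r-1}$ and a non-negative combination of Schubert classes, and products of Schubert classes are again non-negative combinations. As $n=r^2$, the degree of $c_r^nc_{r-1}^n$ is therefore at least that of $c_r^{n+r(r-1)}=c_r^{2n-r}$. This last class is the class of a point.
\end{proof}

\section{Parity and ranks}\label{sec_ranks}

Let $E$ be an elliptic curve over the totally real field $F$, with root number $\epsilon(E)$. We use two deep results.

\begin{thm}[T. and V. Dokchitser; {\cite[Theorem 1.4]{DD10}, \cite[Theorem 2.4]{DD11}}]\label{thm_parity}
Assume that $F=\Q$ or that $j(E)$ is not integral. For every prime $q$, the corank of $\Sel_{q^\infty}(E/F)$ is even if and only if $\epsilon(E)=1$.
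\end{thm}

\begin{thm}[Smith; {\cite[Theorem 1.1]{Smith25}, \cite[Theorem 2.14 and \S3.1]{Smith22}}]\label{thm_smith}
Assume that $F=\Q$ or that $\Gal(F(E[2])/F)\simeq S_3$. The set of $\chi$ for which $\Sel_{2^\infty}(E^\chi/F)$ has corank at least $2$ has density zero.
\end{thm}

The Cassels--Tate pairing shows that $\Sh(E/F)[p^\infty]$ is the sum of a divisible group and a finite group of the form $B\oplus B$. So under the hypothesis of Theorem \ref{thm_parity},
\begin{equation}\label{eq_parity}
\epsilon(E)=(-1)^{\dim\Sel_p(E/F)}\qquad\text{if }E(F)[p]=0 .
\end{equation}

\begin{lem}\label{lem_sha}
Let $E$ satisfy the hypothesis of Theorem \ref{thm_parity}. Assume that $\epsilon(E^\chi)=1$, that $E^\chi(F)[m]=0$, that $\Sel_{2^\infty}(E^\chi/F)$ has corank at most $1$, and that $\Sel_m(E^\chi/F)$ has an element of order $m$. Then $\chi\in\cT_m(E)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm_parity}, all the Selmer coranks of $E^\chi$ are even. So $\Sel_{2^\infty}(E^\chi/F)$ is finite, the rank is zero, and $\Sel_m(E^\chi/F)=\Sh(E^\chi/F)[m]$. For each $p\mid m$, the group $\Sh(E^\chi/F)[p^\infty]$ has the form $(\Q_p/\Z_p)^{2a}\oplus B\oplus B$. If such a group has an element of order $p^e$, it contains $(\Z/p^e\Z)^2$.
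\end{proof}

\begin{lem}\label{lem_sign}
Let $S$ be a finite set of places containing the infinite places and the places of bad reduction of $E$, and let $w_0$ be a real place. Prescribe $\chi_w$ for all $w\in S\setminus\{w_0\}$. Then $\epsilon(E^\chi)$ is constant on each of the two local families obtained by also prescribing $\chi_{w_0}$, and takes opposite values on them.
\end{lem}
\begin{proof}
The local root number $\epsilon_w(E^\chi)$ is $\chi_w(-1)$ for $w\notin S$, and is $-1$ for $w$ real. Since $\prod_w\chi_w(-1)=1$, we get $\epsilon(E^\chi)=\prod_{w\in S}\epsilon_w(E^\chi)\chi_w(-1)$.
\end{proof}

\section{Elliptic curves over $\Q$}\label{sec_Q}

In this section $F=\Q$ and $V=E_0[p]$.

\subsection{The pigeonhole argument}
The following holds for every odd prime $p$.

\begin{prop}\label{prop_pigeonhole}
Let $\ell\neq p$ be a prime that splits completely in $\Q(V)$. Suppose that for each $\lambda\in\PP(V)$ we are given a point $(E_\lambda,\iota_\lambda)\in Y_V(\Q)$ such that
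\begin{enumerate}
\item $E_\lambda$ is a Tate curve over $\Q_\ell$, with Tate line $\lambda$;
\item the Kummer image of $E_\lambda$ in $H^1(\Q_p,V)$ is independent of $\lambda$.
\end{enumerate}
Then there is a local family $\cF$ which, apart from a set of density zero, is contained in $\bigcup_\lambda\cT_p(E_\lambda)$. In particular, one of the sets $\cT_p(E_\lambda)\cap\cF$ has upper density at least $1/(p+1)$ relative to $\cF$.
\end{prop}
\begin{proof}
Fix a line $\lambda_0$. Let $S$ consist of $\infty$, $2$, $p$, $\ell$ and the primes of bad reduction of all the $E_\lambda$. Note that $\ell\neq2$, because $\ell\equiv1\pmod p$. Define $\cF$ as follows:
\begin{itemize}
\item $\chi_\ell=1$ and $\chi_p=1$;
\item at each other prime $w\in S$, $\chi_w$ is a character for which $V\otimes\chi_w$ has vanishing $H^0$ and $H^1$ (Lemma \ref{lem_kill}(2));
\item $\chi_\infty$ is such that $\epsilon(E_{\lambda_0}^\chi)=1$ on $\cF$ (Lemma \ref{lem_sign}).
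\end{itemize}

Let $\chi\in\cF$. The condition at $2$ gives $E_\lambda^\chi(\Q)[p]=0$ for all $\lambda$. We claim that the Kummer image of $E_\lambda^\chi$ in $H^1(\Q_w,V\otimes\chi)$ is independent of $\lambda$ at every prime $w\neq\ell$.
\begin{itemize}
\item At $w=p$, this is hypothesis (2).
\item At the other primes of $S\setminus\{\ell\}$, the cohomology group is zero.
\item At $w\notin S$ with $\chi_w$ ramified, it is zero by Lemma \ref{lem_kill}(1).
\item At the remaining primes, all the twists have good reduction, and Lemma \ref{lem_good} applies.
\end{itemize}

Now apply section \ref{sec_selmer} to $E=E_{\lambda_0}$ and $T=\{\ell\}$. By the claim and Lemma \ref{lem_tate}(1),
$$\Sel_p(E_\lambda^\chi/\Q)=\Sel(\chi,\lambda)\qquad\text{for all }\lambda .$$
By \eqref{eq_parity}, this group has even dimension for $\lambda=\lambda_0$. By Proposition \ref{prop_one_place}, it has even dimension for all $\lambda$, and it is non-zero for some $\lambda$. Using \eqref{eq_parity} again, $\epsilon(E_\lambda^\chi)=1$ for all $\lambda$.

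By Theorem \ref{thm_smith}, outside a set of $\chi$ of density zero all the $E_\lambda^\chi$ have $2^\infty$-Selmer corank at most $1$. For these $\chi$, Lemma \ref{lem_sha} shows that $\chi\in\cT_p(E_\lambda)$ for some $\lambda$.
\end{proof}

\subsection{Tate lines and cusps}
From now on $p\in\{3,5\}$. The compactification $X_V$ of $Y_V$ has genus zero and has the rational point $(E_0,\mathrm{id})$. We identify it with $\PP^1$, with coordinate $t$. Put $L=\Q(V)$. All the cusps of $X_V$ are rational over $L$.

\begin{lem}\label{lem_cusp}
For all but finitely many primes $\ell$ that split completely in $L$, and for each $\lambda\in\PP(V)$, there is $c_{\ell,\lambda}\in\PP^1(\F_\ell)$ with the following property. If $t\in Y_V(\Q)$ reduces to $c_{\ell,\lambda}$, then $E_t$ is a Tate curve over $\Q_\ell$ with Tate line $\lambda$.
\end{lem}
\begin{proof}
The functions $j(t)=j(E_t)$ and $j_\lambda(t)=j(E_t/\lambda)$ belong to $L(t)$. The map $t\mapsto(E_t,\lambda)$ extends to a surjection $X_V\to X_0(p)$ over $L$. Choose a cusp $c$ of $X_V$ above the cusp of $X_0(p)$ given by the Tate curve with its subgroup $\mu_p$. Then
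$$\ord_c(j_\lambda)=p\,\ord_c(j)<0 .$$

Put $z=t-c$, or $z=1/t$ if $c=\infty$. The rational functions $jz^{-\ord_c(j)}$ and $j_\lambda z^{-\ord_c(j_\lambda)}$ are finite and non-zero at $c$. Hence, for all but finitely many primes of $L$, they take unit values on the residue disc of $c$, and $z$ has positive valuation on that disc.

Let $\ell$ split completely in $L$ and lie below none of the excluded primes. Let $c_{\ell,\lambda}$ be the reduction of $c$ under our embedding $L\hookrightarrow\Q_\ell$. If $t$ reduces to $c_{\ell,\lambda}$, then $v_\ell(j_\lambda(t))=p\,v_\ell(j(t))<0$. We conclude by Lemma \ref{lem_tate}.
\end{proof}

\subsection{The sieve}
For $t\in Y_V(\Q)$, let $W_t\subset H^1(\Q_p,V)$ be the Kummer image of $E_t$. The following is a more precise form of Theorem \ref{main_thm}.

\begin{thm}\label{main_thm_bis}
Let $W$ be a subspace of $H^1(\Q_p,V)$. For all but finitely many primes $\ell$ that split completely in $L$, there is $c_\ell\in\PP^1(\F_\ell)$ such that $\cT_p(E_t)$ has positive upper density for \emph{every} $t\in Y_V(\Q)$ which reduces to $c_\ell$ and satisfies $W_t=W$.
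\end{thm}
\begin{proof}
Let $\ell\neq p$ be as in Lemma \ref{lem_cusp}, and suppose that none of the classes $c_{\ell,\lambda}$ has the stated property. Then for each $\lambda$ there is a point $t_\lambda$ reducing to $c_{\ell,\lambda}$ such that $W_{t_\lambda}=W$ and $\cT_p(E_{t_\lambda})$ has density zero. These $p+1$ curves contradict Proposition \ref{prop_pigeonhole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The group $H^1(\Q_p,V)$ is finite, so it suffices to count the exceptional $t$ with a given value of $W_t$. Write $t=(a:b)$ with $a,b$ coprime and $|a|,|b|\leq H$. Let $\mathcal P$ be the set of primes provided by Theorem \ref{main_thm_bis}. It has density $\delta$ by Chebotarev's theorem.

For each $\ell\in\mathcal P$, the pair $(a,b)$ avoids a line in $\F_\ell^2$, that is, a proportion $1/\ell$ of the residue classes. By the large sieve \cite[\S12.1]{Serre}, the number of such pairs is $O(H^2/G)$, where
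$$G=\sum_{n}\ \prod_{\ell\mid n}\frac1{\ell-1}$$
and $n\leq\sqrt H$ runs over the squarefree products of primes in $\mathcal P$. Since $\sum_{\ell\in\mathcal P,\,\ell\leq x}1/\ell=\delta\log\log x+O(1)$, we have $G\gg(\log H)^\delta$.
\end{proof}

Corollary \ref{main_cor} follows, since $t\mapsto j(E_t)$ has finite fibres.

\section{Elliptic curves over totally real fields}\label{sec_F}

We prove Theorem \ref{thm_totally_real}. We use the following form of Moret-Bailly's theorem, which is a special case of \cite[Proposition 3.1.1]{BLGGT}.

\begin{thm}\label{thm_MB}
Let $K$ and $L$ be Galois number fields, let $\Sigma$ be a finite set of places of $\Q$, and let $Y$ be a smooth geometrically connected variety over $K$. For each place $u$ of $K$ above $\Sigma$, let $\Omega_u\subset Y(K_u)$ be a non-empty open set. Then there are a Galois number field $F\supset K$, linearly disjoint from $KL$ over $K$, and a point $P\in Y(F)$, such that every such $u$ splits completely in $F$ and $P\in\Omega_u$ at every place of $F$ above $u$.
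\end{thm}

\subsection{Construction of the curve}
Choose a semistable elliptic curve $E_0$ over $\Q$, with good reduction at the primes dividing $m$, and with surjective mod $q$ representation for every prime $q\mid 2m$. Such a curve exists: the first two conditions hold for a positive proportion of elliptic curves, and the third holds for almost all of them \cite{Duke}. Let $N_0$ be its conductor, and put $V=E_0[m]$ and $L=\Q(V)$.

Choose three distinct primes $\ell,q_2,q_3$ not dividing $2mN_0$, such that $\ell$ splits completely in $L$ and the Frobenius at $q_i$ acts on $E_0[2]$ with order $i$. Let $\Sigma$ consist of $\infty,\ell,q_2,q_3$ and the primes dividing $m$.

Let $K$ be generated by the square roots of finitely many primes congruent to $1$ modulo $8mN_0\ell q_2q_3$. We take enough of them that $[K:\Q]\geq\#\PP(V)$. Every place of $\Sigma$ splits completely in $K$. We have $K\cap L=\Q$, because $K$ and $L$ ramify at disjoint sets of primes.

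For $\lambda\in\PP(V)$, let $\Omega_\lambda\subset Y_V(\Q_\ell)$ be the set of Tate curves with Tate line $\lambda$. It is open by Lemma \ref{lem_tate}(2). It is also non-empty. Indeed, $G_\ell$ acts trivially on $V$ and on the $m$-torsion of $\mathbf G_m/\ell^{m\Z}$, and $\SL(V)$ acts transitively on $\PP(V)$.

Choose a surjection $u\mapsto\lambda(u)$ from the places of $K$ above $\ell$ onto $\PP(V)$. We apply Theorem \ref{thm_MB} to $Y_V$, with the following open sets:
\begin{itemize}
\item $\Omega_u=\Omega_{\lambda(u)}$ for $u\mid\ell$;
\item the set of points with good reduction, for $u\mid m$;
\item the set of points whose $2$-torsion is isomorphic to $E_0[2]$ as a local Galois module, for $u\mid q_2q_3$;
\item $Y_V(\mathbf R)$ for $u\mid\infty$.
\end{itemize}
The last three sets contain $(E_0,\mathrm{id})$. We obtain a totally real Galois field $F$ with $F\cap L=\Q$, and a point $P=(E,\iota)\in Y_V(F)$. Since $F\cap L=\Q$, the mod $p$ representation of $E$ is surjective for every $p\mid m$. The conditions at $q_2$ and $q_3$ give $\Gal(F(E[2])/F)\simeq S_3$.

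Fix a place $v\mid\ell$ of $F$, viewed as an embedding $\tau:F\to\Q_\ell$. As $\sigma$ runs through $\Gal(F/\Q)$, the embeddings $\tau\sigma$ give all the places above $\ell$. So for each $\lambda\in\PP(V)$ we can choose $\sigma_\lambda$ with $\tau(\sigma_\lambda P)\in\Omega_\lambda$. Let $E_\lambda={}^{\sigma_\lambda}E$ be the corresponding conjugate curve. Because $Y_V$ is defined over $\Q$, its $m$-torsion is again identified with $V$.

The curve $E_\lambda$ is a Tate curve at $v$ with Tate line $\lambda$, and has good reduction at the places dividing $m$. Theorems \ref{thm_parity} and \ref{thm_smith} apply to it. Theorem \ref{thm_parity} also applies to $E_0$ over $F$, since $E_0$ has a prime of multiplicative reduction.

\subsection{The twists}
Let $S$ consist of the infinite places, the places dividing $m\ell$, and the places where $E_0$ or some $E_\lambda$ has bad reduction. Define a local family $\cF$ as follows:
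\begin{itemize}
\item $\chi_w=1$ for $w=v$ and for $w\mid m$;
\item $\chi_w$ is a fixed ramified character at every other finite $w\in S$;
\item the restrictions at the real places are such that $\epsilon(E_0^\chi/F)=-1$ on $\cF$ (Lemma \ref{lem_sign}).
\end{itemize}

Let $\chi\in\cF$. At any finite place $w\nmid m$ where $\chi$ ramifies, Lemma \ref{lem_kill}(1), applied to $E_0$, shows that $V\otimes\chi$ has vanishing $H^0$ and $H^1$. There is such a place, so $H^0(F,V\otimes\chi)=0$. At every other finite place $w\neq v$, the curves $E_0^\chi$ and $E_\lambda^\chi$ have good reduction, and $F_w=\Q_p$ if $w\mid p\mid m$. By Lemma \ref{lem_good}, the Kummer images of $E_0^\chi$ and $E_\lambda^\chi$ therefore agree at every place other than $v$. The same is true with $m$ replaced by a prime $p\mid m$.

Fix a prime $p\mid m$ and apply section \ref{sec_selmer} to $E_0$ and $T=\{v\}$. We have
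$$\Sel_p(E_0^\chi/F)=\Sel(\chi,\mathrm{ur}),\qquad\Sel_p(E_\lambda^\chi/F)=\Sel(\chi,\lambda[p]).$$
By Proposition \ref{prop_one_place} and \eqref{eq_parity}, $\epsilon(E_\lambda^\chi)=1$ for every $\lambda$.

By Theorem \ref{thm_parity}, $\Sel_{q^\infty}(E_0^\chi/F)$ has odd corank for every prime $q\mid m$. Hence $\Sel_m(E_0^\chi/F)$ has an element $x$ of order $m$. Its restriction at $v$ is an unramified homomorphism $G_v\to V$. The image of this homomorphism is cyclic, so it lies in some line $\lambda$. By Lemma \ref{lem_tate}(1), $x\in\Sel_m(E_\lambda^\chi/F)$.

Theorem \ref{thm_smith} and Lemma \ref{lem_sha} now show that, apart from a set of density zero,
$$\cF\subset\bigcup_{\lambda\in\PP(V)}\cT_m(E_\lambda).$$
Conjugation by $\sigma_\lambda$ is a bijection from $\cT_m(E)$ to $\cT_m(E_\lambda)$, and it preserves the norm of the conductor. All these sets thus have the same counting function. So the lower density of $\cT_m(E)$ is at least the density of $\cF$ divided by $\#\PP(V)$. This proves Theorem \ref{thm_totally_real}.\qed

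\section{Modular abelian varieties}\label{sec_modular}

We prove Theorem \ref{thm_modular}. Put $V=E_0[p]$ and $n=r^2$. Choose distinct primes $\ell_1,\dots,\ell_n$, different from $p$ and of good reduction for $E_0$, that split completely in $\Q(V)$. Write $H_i=H_{\ell_i}$, and use a bar for extension of scalars from $\F_p$ to $\Fpb$.

\subsection{Newforms with prescribed Tate lines}
We use \cite[Theorem A]{FKP} for $\GL_2$ over $\Q$. For $p$ larger than an absolute constant, it says the following. Let $\bar\rho$ be odd, unramified outside a finite set $\mathcal S\ni p$, and absolutely irreducible over $\Q(\mu_p)$. Let $\rho_w$ ($w\in\mathcal S$) be local lifts with cyclotomic determinant, with $\rho_p$ de Rham with distinct Hodge--Tate weights. Then, after extending the coefficients, $\bar\rho$ has a finitely ramified lift $\rho$ with cyclotomic determinant such that for each $w\in\mathcal S$:
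\begin{itemize}
\item $\rho|_{G_w}$ lies on a prescribed irreducible component, containing $\rho_w$, of the generic fibre of the local lifting ring (with fixed $p$-adic Hodge type and inertial type if $w=p$);
\item $\rho|_{G_w}$ is congruent, to any prescribed precision, to a conjugate of $\rho_w$ by a matrix that reduces to the identity.
\end{itemize}

\begin{prop}\label{prop_newform}
Assume that $p$ is large enough, and let $\lambda_1,\dots,\lambda_n$ be lines in $\overline V$. There are $A$, $\mathcal O$, $\fp$ and $k\subset\Fpb$ as in Theorem \ref{thm_modular}, with $A[\fp]\simeq V\otimes k$, such that $A$ has good reduction at $p$ and, for each $i$, the $\Fpb$-span of the Kummer image of $A[\fp]$ at $\ell_i$ contains $\lambda_i\otimes\overline H_i$.
\end{prop}
\begin{proof}
Let $k_0$ be a finite field over which all the $\lambda_i$ are defined. Let $\phi$ be a Frobenius at $\ell_i$, and let $\gamma$ be a topological generator of the maximal pro-$p$ quotient of inertia at $\ell_i$. In a basis of $W(k_0)^2$ whose first vector lifts a generator of $\lambda_i$, put
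$$\rho_{\ell_i}(\phi)=\begin{pmatrix}\ell_i&0\\0&1\end{pmatrix},\qquad\rho_{\ell_i}(\gamma)=\begin{pmatrix}1&p\\0&1\end{pmatrix}.$$
Since $\ell_i\equiv1\pmod p$, this is a lift of the trivial representation, with cyclotomic determinant. At $p$ and at the bad primes of $E_0$, take the local lifts given by the Tate module of $E_0$. At $p$, prescribe a crystalline component.

Let $\rho$ be the resulting global lift, with precision $p^2$. It is crystalline at $p$ with Hodge--Tate weights $\{0,1\}$, and its reduction is modular. By Kisin's modularity theorem \cite{Kisin}, it comes from a newform of weight $2$, trivial character and level prime to $p$. Take $A$ in the associated isogeny class with an action of $\mathcal O$. Since $V$ is absolutely irreducible, the stable lattice in $\rho$ is unique up to scaling. For the same reason $A[\fp]\simeq V\otimes k$, by an isomorphism which is unique up to a scalar.

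The inertial type is constant on components, so inertia at $\ell_i$ acts unipotently in $\rho$. The congruence modulo $p^2$ shows that $(\rho(\gamma)-1)/p$ is an integral nilpotent matrix whose reduction has image $\lambda_i$. By local-global compatibility, $\ell_i$ exactly divides the level, so $A$ has purely toric reduction at $\ell_i$. The $\ell_i$th coefficient of the newform is $\pm1$. It equals $1$, because $G_{\ell_i}$ acts trivially on $V$. So the reduction is split, and $A$ is uniformized over $\Q_{\ell_i}$ by a split torus $\mathbf T$.

The $\fp$-adic Tate module of $\mathbf T$ is a saturated line in that of $A$, and contains the image of $\rho(\gamma)-1$. Hence $\mathbf T[\fp]$ spans $\lambda_i$. Finally, $H^1(\Q_{\ell_i},\mathbf T)=0$, so the Kummer image contains $H^1(\Q_{\ell_i},\mathbf T[\fp])=\mathbf T[\fp]\otimes H_i$.
\end{proof}

\subsection{End of the proof}
The finite group $\bigoplus_iV\otimes H_i$ has finitely many subspaces $\Lambda$ of dimension $2n$. For each of them, Proposition \ref{prop_chern} gives lines $\lambda_i(\Lambda)\subset\overline V$ such that
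\begin{equation}\label{eq_large}
\dim\Bigl(\overline\Lambda\cap\bigoplus_i\lambda_i(\Lambda)\otimes\overline H_i\Bigr)\geq r .
\end{equation}
Let $(A_\Lambda,\fp_\Lambda,k_\Lambda)$ be attached to these lines by Proposition \ref{prop_newform}.

Let $S$ consist of $\infty$, $p$, the $\ell_i$, and the bad primes of $E_0$ and of all the $A_\Lambda$. Let $\cF$ be the local family in which $\chi$ is trivial at $\infty$, at $p$ and at the $\ell_i$, and is given by Lemma \ref{lem_kill}(2) at the other primes of $S$.

Let $\chi\in\cF$. Apply section \ref{sec_selmer} to $E_0$ and $T=\{\ell_1,\dots,\ell_n\}$, and put $\Lambda=\Lambda(\chi)$. By \eqref{eq_dim}, this is one of the subspaces above. At every prime outside $T$, Lemmas \ref{lem_kill} and \ref{lem_good} show that the Kummer image of $A_\Lambda^\chi[\fp_\Lambda]$ is the Kummer image of $E_0^\chi[p]$ tensored with $k_\Lambda$.

It follows from Proposition \ref{prop_newform} that $\Sel_{\fp_\Lambda}(A_\Lambda^\chi/\Q)\otimes_{k_\Lambda}\Fpb$ contains every class of $\overline{R(\chi)}$ whose restriction at $\ell_i$ lies in $\lambda_i(\Lambda)\otimes\overline H_i$ for all $i$. By \eqref{eq_large}, its dimension is at least $r$.

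The family $\cF$ consists of even characters, has positive density, and is the union of the finitely many sets $\{\chi\in\cF:\Lambda(\chi)=\Lambda\}$. One of these sets has positive upper density, and the corresponding $A_\Lambda$ satisfies Theorem \ref{thm_modular}.\qed

\end{document}
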